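\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\stat}{\mathrm{stat}}

\title{Oscillations on stationary sets of higher cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2010 MSC.} 03E02, 03E10, 03E57}

\begin{document}

\begin{abstract}
For every uncountable cardinal $\kappa$ we construct one coloring of $[\kappa]^2$ that takes every color in $\omega$ on $A\otimes B$ whenever $A$ and $B$ are stationary in a common supremum whose cofinality is uncountable and not weakly Mahlo. If the points of one of the two sets have a fixed non-J\'onsson cofinality $\mu$, then every color in $\mu$ is taken. This strengthens a theorem of Todorcevic and Zhang on sets of order type $\omega_1$. It follows that a stationary Erd\H{o}s--Rado theorem for a regular uncountable order type $\chi$ holds exactly when $\chi$ is ineffable. We also show that Martin's Maximum gives a negative answer to both of their questions on closed sets.
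\end{abstract}
\maketitle

\section{Introduction}

Sierpi\'nski's partition \cite{Sierpinski} was the first of many colorings that stay complicated on every large set. Using walks on ordinals, Todorcevic \cite{Tod87} proved $\mu^+\not\to[\mu^+]^2_{\mu^+}$ for every regular $\mu$. Moore \cite{Moore} obtained for $\omega_1$ the stronger form in which all colors appear on
$$A\otimes B=\{(\alpha,\beta)\in A\times B:\alpha<\beta\}$$
for any two cofinal sets $A$ and $B$, and this form is now known for all successors of regular cardinals \cite{RT}. These theorems concern sets that are cofinal in the domain of the coloring. For small subsets of a large domain, the Erd\H{o}s--Rado theorem \cite{ER} provides homogeneous sets. Todorcevic and Zhang \cite{TZ} recently found that stationarity restores the complexity: every uncountable $\kappa$ carries a coloring $c:[\kappa]^2\to\omega$ that is onto on $A\otimes B$ whenever $A$ and $B$ have order type $\omega_1$ and are stationary in a common supremum.

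We extend their theorem to longer sets, to sets whose points have different cofinalities, and to more colors. An infinite cardinal $\mu$ is \emph{non-J\'onsson} if some $F:[\mu]^{<\omega}\to\mu$ maps $[X]^{<\omega}$ onto $\mu$ for every $X\subseteq\mu$ of size $\mu$. Examples are $\omega$ and, by \cite{Tod87}, all successors of regular cardinals. For regular $\mu$, put $\tau(\mu)=\mu$ if $\mu$ is non-J\'onsson, and $\tau(\mu)=\omega$ otherwise.

\begin{theorem}\label{thm:main}
Every uncountable cardinal $\kappa$ carries a coloring $c:[\kappa]^2\to\kappa$ with the following property. Let $\lambda\leq\kappa$ be a limit ordinal, let $\mu,\nu<\cf(\lambda)$ be infinite regular cardinals, and let $A\subseteq\lambda\cap\cof(\mu)$ and $B\subseteq\lambda\cap\cof(\nu)$ be stationary in $\lambda$. Then
$$c''A\otimes B=\max\{\tau(\mu),\tau(\nu)\}.$$
In particular, if $\cf(\lambda)$ is uncountable and not weakly Mahlo, then $c''A\otimes B\supseteq\omega$ for all stationary $A,B\subseteq\lambda$.
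\end{theorem}

The main theorem of \cite{TZ} is the case $\cf(\lambda)=\omega_1$. At $\cf(\lambda)=\omega_2$ the same coloring takes $\omega$ colors on any two stationary sets, and $\omega_1$ colors as soon as one of them has stationarily many points of cofinality $\omega_1$.

Some restriction on $\cf(\lambda)$ is needed in the last sentence of the theorem, since ineffable cardinals have stationary homogeneous sets. For $A=B$ we find the exact restriction in Section \ref{sec:consequence}. In particular, given a regular uncountable $\chi$, there is a $\kappa$ all of whose $2$-colorings have a homogeneous set of order type $\chi$ stationary in its supremum if and only if $\chi$ is ineffable.

For $\mu=\nu=\omega$, ZFC cannot provide $\omega_1$ colors \cite[Proposition 3.3]{TZ}, because of the stationary Chang's conjecture of Garti and Zhang \cite{GZ}. Questions 5.1 and 5.2 of \cite{TZ} ask whether this changes for closed sets: is there $c:[\kappa]^2\to\omega_1$ taking all colors, or at least uncountably many, on each closed set of order type $\omega_1$? Under Martin's Maximum, both answers are negative for every $\kappa\geq\omega_2$.

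\begin{theorem}\label{thm:MM}
Assume Martin's Maximum. For every $c:[\omega_2]^{<\omega}\to\omega_1$ there is $A\subseteq\omega_2$ of order type $\omega_1$, closed in its supremum, such that $c''[A]^{<\omega}$ is countable.
\end{theorem}

This conclusion is a form of the Club Chang's Conjecture of the preprint \cite{CS}, which proposes a consistency proof by a Silver collapse. Our recollection, which we have not confirmed, is that the preprint was later withdrawn. We do not use it, and what we claim as new is the implication from Martin's Maximum. A related consistency result on closed rainbow sets is due to Jakob and Zhang \cite{JZ}.

Here is how the proof of Theorem \ref{thm:main} relates to earlier work. Elementary submodels control how the upper parts of two clubs $C_\alpha$ and $C_\beta$ interlace, and the difficulty lies with the lower parts. In \cite{Tod94} these are cut off by a third coordinate. In \cite[Proposition 2.3]{TZ} (see also \cite{TZ2}) they are cut off at a point below which the two clubs have equal order type. That argument is not confined to $\omega_1$, and gives $\omega$ colors when $\mu=\nu$, but it relies on matching the order types on the two sides. We keep the lower parts and show that their interlacing can be made \emph{constant} while the upper parts remain free (Claim \ref{claim:freeze}). We also record the positions at which the clubs alternate, and not just the number of alternations. The additional colors come from these positions.

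Our notation is as follows. We write $\cof(\mu)$ for the class of ordinals of cofinality $\mu$, and $\theta$ for a sufficiently large regular cardinal. Given $\kappa$, fix a sequence $\vec C$ assigning to each nonzero limit $\alpha<\kappa$ a club $C_\alpha\subseteq\alpha$ with $0\in C_\alpha$ and $\otp(C_\alpha)=\cf(\alpha)$. Let $C_\alpha(\xi)$ be the $\xi$-th element of $C_\alpha$. For $\gamma<\alpha$, let $i_\alpha(\gamma)$ be the unique $\xi$ with $C_\alpha(\xi)\leq\gamma<C_\alpha(\xi+1)$.

\begin{definition}
Let $\gamma<\alpha<\beta<\kappa$, where $\alpha$ and $\beta$ are limits. The \emph{descent} of $(\alpha,\beta)$ from $\gamma$ is the sequence $p_0,q_0,p_1,q_1,\dots$ given by
$$p_0=i_\alpha(\gamma),\qquad q_n=i_\beta(C_\alpha(p_n)),\qquad p_{n+1}=i_\alpha(C_\beta(q_n)).$$
Put $L_\gamma(\alpha,\beta)=\{p_n:n<\omega\}$ and $U_\gamma(\alpha,\beta)=\{q_n:n<\omega\}$.
\end{definition}

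Since $\gamma\geq C_\alpha(p_0)\geq C_\beta(q_0)\geq C_\alpha(p_1)\geq\cdots$, the sequences $(p_n)$ and $(q_n)$ are non-increasing, and both sets are finite.

\begin{definition}
For nonzero limits $\alpha<\beta<\kappa$ with $\alpha\notin C_\beta$, let $\gamma=\max(C_\beta\cap\alpha)$ and put
$$L(\alpha,\beta)=L_\gamma(\alpha,\beta),\qquad U(\alpha,\beta)=U_\gamma(\alpha,\beta)\cup\{i_\beta(\alpha)\}.$$
\end{definition}

\section{Proof of the main theorem}

Fix $\kappa,\lambda,\mu,\nu$ as in Theorem \ref{thm:main}, and let $\chi=\cf(\lambda)$. In this section ``stationary'' means stationary in $\lambda$.

\subsection{Gaps}

A \emph{tower over $z$} is an increasing continuous sequence $\langle M_\epsilon:\epsilon<\chi\rangle$ of elementary submodels of $H(\theta)$ of size $<\chi$ such that $M_\epsilon\in M_{\epsilon+1}$ and
$$\{z,\vec C,\lambda\}\cup(\max\{\mu,\nu\}+1)\subseteq M_0.$$
If $\delta\in M_\epsilon$ and $\cf(\delta)\geq\chi$, then $\sup(M_\epsilon\cap\delta)\in M_{\epsilon+1}\cap\delta$. Hence the ordinals $\lambda_\epsilon=\sup(M_\epsilon\cap\lambda)$ enumerate a club in $\lambda$, and for limit $\epsilon$,
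\begin{equation}\label{eq:cof}
\delta\in M_\epsilon\text{ and }\cf(\delta)\geq\chi\quad\Longrightarrow\quad\cf(\sup(M_\epsilon\cap\delta))=\cf(\epsilon).
\end{equation}
Call $\xi<\cf(\alpha)$ a \emph{gap of $\alpha$}, relative to the tower, if $C_\alpha(\xi)<\lambda_\epsilon<C_\alpha(\xi+1)$ for some $\epsilon$.

\begin{lemma}\label{lem:gaps}
Let $\pi\in\{\mu,\nu\}$ and let $S\subseteq\lambda\cap\cof(\pi)$ be stationary. For any tower there is a limit $\epsilon<\chi$ such that $\lambda_\epsilon\in S$ and the gaps of $\lambda_\epsilon$ are unbounded in $\pi$.
\end{lemma}

\begin{proof}
The additively indecomposable ordinals in $(\pi,\chi)$ form a club in $\chi$. Choose such an $\epsilon$ with $\alpha=\lambda_\epsilon\in S$. Every nonempty final segment of $\{\lambda_{\epsilon'}:\epsilon'<\epsilon\}$ has order type $\epsilon>\pi$, so it is not contained in $C_\alpha$.
\end{proof}

\begin{definition}
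For $A\subseteq\lambda\cap\cof(\mu)$, $\xi<\mu$ and $\eta,\zeta<\lambda$, let
$$A(\xi,\eta,\zeta)=\{\alpha\in A:C_\alpha(\xi)\leq\eta\text{ and }C_\alpha(\xi+1)>\zeta\}.$$
We define when $A$ \emph{spreads along} a finite $s\subseteq\mu$ by recursion on $|s|$. It spreads along $\emptyset$ if it is nonempty. If $\xi=\min s$, it spreads along $s$ if there is $\eta<\lambda$ such that for all $\zeta<\lambda$ the set $A(\xi,\eta,\zeta)$ spreads along $s\setminus\{\xi\}$.
\end{definition}

The next lemma is the usual reflection argument of oscillation theory (compare \cite[Lemma 8.1.2]{walks}), with the positions recorded.

\begin{lemma}\label{lem:spread}
Let $A\subseteq\lambda\cap\cof(\mu)$ be stationary.
\begin{enumerate}
\item There is an unbounded $X\subseteq\mu$ such that $A$ spreads along every finite subset of $X$.
\item There is $\eta<\lambda$ such that $\{\alpha\in A:C_\alpha\cap(\eta,\zeta]=\emptyset\}$ is stationary for every $\zeta<\lambda$.
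\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a tower over $A$, and $\alpha\in A$ whose set $X$ of gaps is unbounded in $\mu$. For $\xi\in X$ choose a model $N_\xi$ of the tower with $C_\alpha(\xi)<\sup(N_\xi\cap\lambda)<C_\alpha(\xi+1)$. These models increase with $\xi$. It suffices to prove the following by induction on the size of a finite $s\subseteq X$: if $\alpha\in A'\subseteq A$ and $A'\in N_\xi$ for all $\xi\in s$, then $A'$ spreads along $s$.

This is clear for $s=\emptyset$. Otherwise let $\xi=\min s$ and choose $\eta\in N_\xi\cap\lambda$ above $C_\alpha(\xi)$. For each $\zeta\in N_\xi\cap\lambda$, the set $A'(\xi,\eta,\zeta)$ belongs to $N_\xi$ and contains $\alpha$, so it spreads along $s\setminus\{\xi\}$. By elementarity of $N_\xi$, it does so for every $\zeta<\lambda$.

(2) Otherwise choose, for each $\eta<\lambda$, an ordinal $\zeta_\eta<\lambda$ and a club $D_\eta\subseteq\lambda$ such that $C_\alpha$ meets $(\eta,\zeta_\eta]$ for all $\alpha\in A\cap D_\eta$. Take a tower over $\langle(\zeta_\eta,D_\eta):\eta<\lambda\rangle$. By Lemma \ref{lem:gaps} there are $\alpha=\lambda_\epsilon\in A$, $\epsilon'<\epsilon$ and $\xi$ with $C_\alpha(\xi)<\lambda_{\epsilon'}<C_\alpha(\xi+1)$. Pick $\eta\in M_{\epsilon'}\cap\lambda$ above $C_\alpha(\xi)$. Then $\zeta_\eta<\lambda_{\epsilon'}$, so $C_\alpha$ misses $(\eta,\zeta_\eta]$. But $D_\eta\in M_\epsilon$ gives $\alpha\in D_\eta$, a contradiction.
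\end{proof}

\subsection{Realizing patterns}

\begin{proposition}\label{prop:pattern}
Let $A\subseteq\lambda\cap\cof(\mu)$ and $B\subseteq\lambda\cap\cof(\nu)$ be stationary. There are $\beta\in B$, finite sets $s^*\subseteq\mu$ and $t^*\subseteq\nu$, and unbounded sets $X\subseteq\mu$ and $Y\subseteq\nu$ lying above $s^*$ and $t^*$ respectively, with the following property. For all $k<\omega$, $s\in[X]^k$ and $t\in[Y]^k$, there is $\alpha\in(A\cap\beta)\setminus C_\beta$ such that
$$L(\alpha,\beta)=s^*\cup s\qquad\text{and}\qquad U(\alpha,\beta)=t^*\cup t.$$
\end{proposition}

\begin{proof}
Fix $\eta$ as in Lemma \ref{lem:spread}(2). We may assume $\min A>\eta$. Call $A'\subseteq A$ \emph{large} if $\{\alpha\in A':C_\alpha\cap(\eta,\zeta]=\emptyset\}$ is stationary for every $\zeta<\lambda$. Then $A$ is large. Since $\cf(\lambda)=\chi$, a union of fewer than $\chi$ sets that are not large is not large.

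Apply Lemma \ref{lem:gaps} to $B$ and a tower over $(A,\eta)$. We get $\beta=\lambda_\epsilon\in B$ whose set $Y^*$ of gaps is unbounded in $\nu$. Put $N=M_\epsilon$, and note that $\cf(\epsilon)=\nu$ and $\eta<\beta$. For $\sigma\in Y^*$ choose a model $N_\sigma$ of the tower with
$$C_\beta(\sigma)<\sup(N_\sigma\cap\lambda)<C_\beta(\sigma+1).$$
These models increase with $\sigma$, and their union is $N$. Every $\alpha\in A\cap N$ is below $\beta$, and satisfies $C_\alpha\subseteq N$ because $\mu\subseteq N$.

The points of $C_\beta$ below $\eta$ need not belong to $N$. Nevertheless, each step of a descent can be decided by a large set in $N$.

\begin{claim}\label{claim:freeze}
Let $A'\in N$ be large.
\begin{itemize}
\item[(a)] If $\gamma\leq\eta$, there is a large $A''\subseteq A'$ in $N$ such that $i_\alpha(\gamma)$ is the same for all $\alpha\in A''\cap N$.
\item[(b)] If $\xi<\mu$ and $C_\alpha(\xi)\leq\eta$ for all $\alpha\in A'\cap N$, there is a large $A''\subseteq A'$ in $N$ such that $i_\beta(C_\alpha(\xi))$ is the same for all $\alpha\in A''\cap N$.
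\end{itemize}
\end{claim}

\begin{proof}[Proof of the claim]
(a) Let $\gamma^*$ be the least ordinal in $N$ greater than $\gamma$. The map $\alpha\mapsto\otp(C_\alpha\cap\gamma^*)$ on $A'$ belongs to $N$ and has at most $\mu$ values. So it is constant on a large $A''\in N$. For $\alpha\in A''\cap N$ we have $C_\alpha\subseteq N$, and hence
$$\otp(C_\alpha\cap\gamma^*)=\otp(C_\alpha\cap(\gamma+1))=i_\alpha(\gamma)+1.$$

(b) By elementarity, $C_\alpha(\xi)\leq\eta$ for all $\alpha\in A'$. Let $\delta\leq\eta$ be least such that $\{\alpha\in A':C_\alpha(\xi)\leq\delta\}$ is large. Then $\delta\in N$. If $\{\alpha\in A':C_\alpha(\xi)=\delta\}$ is large, take it as $A''$.

Otherwise $\{\alpha\in A':C_\alpha(\xi)<\delta\}$ is large, and the minimality of $\delta$ gives $\cf(\delta)\geq\chi$. By \eqref{eq:cof}, $\bar\delta=\sup(N\cap\delta)$ has cofinality $\nu$. On the other hand $\bar\delta\leq\eta<\beta$, so $\otp(C_\beta\cap\bar\delta)<\nu$. Hence there is $\delta'\in N\cap\delta$ with $C_\beta\cap\bar\delta\subseteq\delta'$. The set
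$$A''=\{\alpha\in A':\delta'<C_\alpha(\xi)<\delta\}$$
belongs to $N$, and it is large by the minimality of $\delta$. For $\alpha\in A''\cap N$ we have $\delta'<C_\alpha(\xi)<\bar\delta$, so $i_\beta(C_\alpha(\xi))=i_\beta(\delta')$.
\end{proof}

A descent from $\eta$ visits only ordinals $\leq\eta$. Applying (a) and (b) alternately, we therefore get large sets $A^0\supseteq A^1\supseteq\cdots$, each in $N$, such that the terms $p_0,q_0,\dots,p_n,q_n$ of the descent of $(\alpha,\beta)$ from $\eta$ are the same for all $\alpha$ in the nonempty set $A^n\cap N$. The common values $p_n$ are non-increasing, so $p_{n+1}=p_n$ for some $n$. Put $A^*=A^{n+1}$. For $\alpha\in A^*\cap N$ the descent repeats $p_n,q_n$ from then on. Thus
$$s^*=L_\eta(\alpha,\beta),\qquad t^-=U_\eta(\alpha,\beta),\qquad\xi_0=\max s^*=i_\alpha(\eta)$$
do not depend on $\alpha\in A^*\cap N$.

Choose $\sigma_0\in Y^*$ with $A^*\in N_{\sigma_0}$ and $C_\beta(\sigma_0)>\eta$. Then $\sigma_0>\max t^-$. Choose $\zeta_0\in N_{\sigma_0}\cap\lambda$ above $C_\beta(\sigma_0)$. The set
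$$A_0=\{\alpha\in A^*:C_\alpha\cap(\eta,\zeta_0]=\emptyset\}$$
belongs to $N_{\sigma_0}$, and it is stationary since $A^*$ is large. Let $X$ be given by Lemma \ref{lem:spread}(1) for $A_0$, with $\min X>\xi_0$. Put $t^*=t^-\cup\{\sigma_0\}$ and $Y=Y^*\setminus(\sigma_0+1)$.

Now let $s=\{\xi_1<\dots<\xi_k\}\subseteq X$ and $t=\{\sigma_1<\dots<\sigma_k\}\subseteq Y$. We find $A_0\supseteq A_1\supseteq\dots\supseteq A_k$ such that $A_j\in N_{\sigma_j}$ and $A_j$ spreads along $\{\xi_{j+1},\dots,\xi_k\}$. Given $A_{j-1}$, choose $\eta_j\in N_{\sigma_{j-1}}\cap\lambda$ witnessing that it spreads along $\{\xi_j,\dots,\xi_k\}$. Choose $\zeta_j\in N_{\sigma_j}\cap\lambda$ above $C_\beta(\sigma_j)$, and let $A_j=A_{j-1}(\xi_j,\eta_j,\zeta_j)$.

Finally pick $\alpha\in A_k\cap N_{\sigma_k}$. For $1\leq j\leq k$, our choices give
$$C_\beta(\sigma_{j-1})<C_\alpha(\xi_{j-1}+1)\leq C_\alpha(\xi_j)<C_\beta(\sigma_{j-1}+1)\leq C_\beta(\sigma_j).$$
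At the two ends they give
$$C_\alpha(\xi_0)\leq\eta<C_\beta(\sigma_0),\qquad C_\beta(\sigma_k)<C_\alpha(\xi_k+1)<\alpha<C_\beta(\sigma_k+1).$$
Hence $\alpha\notin C_\beta$ and $i_\beta(\alpha)=\sigma_k$, and the descent from $\max(C_\beta\cap\alpha)=C_\beta(\sigma_k)$ begins with
$$\xi_k,\ \sigma_{k-1},\ \xi_{k-1},\ \dots,\ \sigma_0,\ \xi_0.$$
As $\xi_0=i_\alpha(\eta)$, from this last term on it is the descent from $\eta$. Since $\alpha\in A^*\cap N$, we conclude that $L(\alpha,\beta)=s^*\cup s$ and $U(\alpha,\beta)=t^*\cup t$.
\end{proof}

\subsection{The coloring}

For each infinite regular $\pi<\kappa$, fix $F_\pi:[\pi]^{<\omega}\to\tau(\pi)$ mapping $[X]^{<\omega}$ onto $\tau(\pi)$ for every unbounded $X\subseteq\pi$. When $\tau(\pi)=\omega$ we can take $F_\pi(u)=|u|$. Fix also $h:\omega\to\omega\times\omega$ taking every value infinitely often. For a finite $u\subseteq\pi$ with $h(|u|)=(l,m)$, let
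$$G_\pi(u)=F_\pi(\{\xi\in u:l\leq|u\cap\xi|<m\}).$$

If $u\subseteq\pi$ is finite and $X\subseteq\pi$ is unbounded and lies above $u$, then
\begin{equation}\label{eq:G}
\{G_\pi(u\cup s):s\in[X]^{<\omega}\}=\tau(\pi).
\end{equation}
Indeed, given $i<\tau(\pi)$, choose $r\in[X]^{<\omega}$ with $F_\pi(r)=i$, and choose $n\geq|u|+|r|$ with $h(n)=(|u|,|u|+|r|)$. Add points of $X$ above $r$ to obtain $s\supseteq r$ with $|u\cup s|=n$. Then $G_\pi(u\cup s)=F_\pi(r)=i$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For nonzero limits $\alpha<\beta<\kappa$ with $\alpha\notin C_\beta$, let
$$c(\alpha,\beta)=\begin{cases}
G_{\cf(\alpha)}(L(\alpha,\beta))&\text{if }\tau(\cf(\alpha))\geq\tau(\cf(\beta)),\\
G_{\cf(\beta)}(U(\alpha,\beta))&\text{otherwise.}
\end{cases}$$
All other pairs get color $0$. The definition does not depend on $\lambda$, $\mu$ or $\nu$.

Given $A$ and $B$, clearly $c''A\otimes B\subseteq\max\{\tau(\mu),\tau(\nu)\}$. Let $\beta,s^*,t^*,X,Y$ be as in Proposition \ref{prop:pattern}. Suppose $\tau(\mu)\geq\tau(\nu)$ and $i<\tau(\mu)$. By \eqref{eq:G} there is $s\in[X]^{<\omega}$ with $G_\mu(s^*\cup s)=i$. The proposition, applied to $s$ and any $t\in[Y]^{|s|}$, gives $\alpha\in A\cap\beta$ with $c(\alpha,\beta)=i$. If $\tau(\mu)<\tau(\nu)$, argue in the same way, choosing $t$ first.

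For the last assertion, let $\langle\lambda_\epsilon:\epsilon<\chi\rangle$ enumerate a club in $\lambda$. If $\chi$ is not weakly Mahlo, then $\cf(\lambda_\epsilon)=\cf(\epsilon)<\epsilon$ for club many $\epsilon$. By Fodor's lemma, every stationary subset of $\lambda$ has a stationary subset whose points have a fixed infinite cofinality below $\chi$. So the first assertion applies.
\end{proof}

\section{Optimality}

We now prove Theorem \ref{thm:MM}. It shows that ZFC cannot raise the number of colors for order type $\omega_1$, even on closed sets.

Throughout the proof we assume Martin's Maximum: for a poset that preserves stationary subsets of $\omega_1$, any $\aleph_1$ dense sets are met by a filter. Fix $c:[\omega_2]^{<\omega}\to\omega_1$. We define a family of posets, each adding a closed set on which $c$ is bounded, and show that at least one of them preserves stationary sets.

Let $\mathcal F$ be the set of all functions from $[\omega_2]^{<\omega}$ to $\omega_1$, and put
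$$Z=\omega_2\cup\mathcal F,\qquad\mathcal X=\{M\cap Z:c\in M\prec H(\theta),\ M\text{ countable}\}.$$
A \emph{chain} is a $\subseteq$-increasing continuous sequence $\langle y_\xi:\xi<\omega_1\rangle$ of countable subsets of $Z$ whose union includes $\omega_1$. We use the reflection theorem of Foreman, Magidor and Shelah \cite{FMS}: under Martin's Maximum, for every stationary $\mathcal B\subseteq[Z]^\omega$ there is a chain with $y_\xi\in\mathcal B$ for stationarily many $\xi$.

For a countable $y\subseteq Z$, let $\Gamma(y)$ be the set of $\gamma<\omega_2$ such that $f(u\cup\{\gamma\})\in y$ for all $f\in y\cap\mathcal F$ and all finite $u\subseteq y\cap\omega_2$. The union of a chain includes $\omega_1$, so a closure argument gives:
\begin{equation}\label{eq:closure}
\begin{gathered}
\text{for every chain and every }\gamma<\omega_2,\\
\gamma\in\Gamma(y_\xi)\text{ for club many }\xi<\omega_1.
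\end{gathered}
\end{equation}

\begin{definition}
Let $x\in\mathcal X$. A set $a\subseteq\omega_2$ is \emph{$x$-small} if $f(u)\in x$ for all $f\in x\cap\mathcal F$ and all finite $u\subseteq a$. Let $\mathbb P_x$ consist of the nonempty countable $x$-small sets that are closed in $\omega_2$, with $a'\leq a$ if $a'$ end-extends $a$.
\end{definition}

For countable $M\prec H(\theta)$ and countable $a\subseteq\omega_2$, let $M[a]$ be the set of all $g(u)$, where $g\in M$ is a function on $[\omega_2]^{<\omega}$ and $u\in[a]^{<\omega}$. By the Tarski--Vaught test, $M[a]$ is a countable elementary submodel of $H(\theta)$ that includes $M\cup a$. The following lemma is the well-known derivation of a strong Chang's conjecture from reflection.

\begin{lemma}\label{lem:extend}
Let $M\prec H(\theta)$ be countable with $c\in M$, let $x=M\cap Z$, and let $a$ be countable and $x$-small. Then $M[a]\cap\omega_1=M\cap\omega_1$, and $a\cup\{\gamma\}$ is $x$-small for unboundedly many $\gamma<\omega_2$.
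\end{lemma}

\begin{proof}
Every countable ordinal in $M[a]$ has the form $f(u)$ with $f\in M\cap\mathcal F$ and $u\in[a]^{<\omega}$. This gives the first assertion.

Let $\mathcal B$ be the set of $y\in[Z]^\omega$ for which $\Gamma(y)$ is bounded in $\omega_2$. Suppose $\mathcal B$ is stationary, and take a chain with stationarily many terms in $\mathcal B$. An ordinal $\gamma<\omega_2$ lying above $\Gamma(y_\xi)$ for all these terms contradicts \eqref{eq:closure}. So $\mathcal B$ is nonstationary. Since $\mathcal B$ is definable in $H(\theta)$, the set $y=M[a]\cap Z$ is not in $\mathcal B$. Every $\gamma\in\Gamma(y)$ is as required.
\end{proof}

The empty set is $x$-small. Hence $\mathbb P_x$ is nonempty, and every condition has extensions with arbitrarily large maximum.

\begin{definition}
A \emph{trap} for $x\in\mathcal X$ is a family $\langle a_s:s\in{}^{<\omega}\omega_2\rangle$ in $\mathbb P_x$ such that
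\begin{itemize}
\item $a_{s^\frown i}\leq a_s$, and $i\mapsto\max a_{s^\frown i}$ is strictly increasing, for every $s$;
\item for every $b:\omega\to\omega_2$, the sequence $\langle a_{b\restriction n}:n<\omega\rangle$ has no lower bound in $\mathbb P_x$.
\end{itemize}
\end{definition}

The rank argument below is modeled on the usual proof that Namba forcing preserves stationary subsets of $\omega_1$.

\begin{lemma}\label{lem:trap}
If $x\in\mathcal X$ has no trap, then $\mathbb P_x$ is $\sigma$-distributive and preserves stationary subsets of $\omega_1$.
\end{lemma}

\begin{proof}
Suppose that $D_n$ $(n<\omega)$ are dense open and that no extension of some condition $a_\emptyset$ lies in all of them. Choosing $a_{s^\frown i}\in D_{|s|}$ below $a_s$, with maxima increasing in $i$, produces a trap. So $\mathbb P_x$ is $\sigma$-distributive.

Suppose next that $S\subseteq\omega_1$ is a stationary set of limit ordinals, and that $a^*$ forces $\dot D$ to be a club in $\omega_1$ disjoint from $S$. Fix $\epsilon\in S$. For $a\leq a^*$, $\xi<\epsilon$ and $\eta<\omega_2$, let
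$$E_\epsilon(a,\xi,\eta)=\{a'\leq a:\max a'>\eta\text{ and }a'\Vdash\dot D\cap(\xi,\epsilon)\neq\emptyset\}.$$
Define a decreasing transfinite sequence of sets by $W^0=\{a:a\leq a^*\}$ and
$$W^{j+1}=\{a\in W^j:E_\epsilon(a,\xi,\eta)\cap W^j\neq\emptyset\text{ for all }\xi<\epsilon,\ \eta<\omega_2\},$$
taking intersections at limits. Let $W$ be its eventual value.

If $W$ is nonempty, fix $\xi_n$ increasing to $\epsilon$. Choose $a_\emptyset\in W$, and recursively choose $a_{s^\frown i}\in W\cap E_\epsilon(a_s,\xi_{|s|},\eta)$, where $\eta=\sup_{i'<i}\max a_{s^\frown i'}$. A lower bound for a branch would force $\epsilon\in\dot D$. So this is a trap, and therefore $W$ must be empty.

For $a\leq a^*$, let $\rho_\epsilon(a)$ be the $j$ with $a\in W^j\setminus W^{j+1}$. There are $\xi_\epsilon(a)<\epsilon$ and $\eta_\epsilon(a)<\omega_2$ such that
\begin{equation}\label{eq:rank}
a'\in E_\epsilon(a,\xi_\epsilon(a),\eta_\epsilon(a))\quad\Longrightarrow\quad\rho_\epsilon(a')<\rho_\epsilon(a).
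\end{equation}

Having done this for every $\epsilon\in S$, put $\eta^*(a)=\sup_{\epsilon\in S}\eta_\epsilon(a)<\omega_2$. Take a countable $N\prec H(\theta)$ containing $\mathbb P_x,a^*,\dot D,\eta^*$, with $\epsilon=N\cap\omega_1\in S$. Choose $a\leq a^*$ in $N$ with $\rho_\epsilon(a)$ least. Both $\xi_\epsilon(a)$ and $\eta^*(a)$ belong to $N$. So there is $a'\leq a$ in $N$ with $\max a'>\eta^*(a)$ that decides the first point of $\dot D$ above $\xi_\epsilon(a)$. This point is in $N$, hence below $\epsilon$. Now \eqref{eq:rank} contradicts the choice of $a$.
\end{proof}

\begin{proposition}\label{prop:notrap}
Some $x\in\mathcal X$ has no trap.
\end{proposition}

\begin{proof}
Suppose that every $x\in\mathcal X$ has a trap $\langle a^x_s:s\in{}^{<\omega}\omega_2\rangle$. For an infinite sequence $b$, write $a^x_b=\bigcup_n a^x_{b\restriction n}$. The symbols $Z$, $\mathcal X$ and $\omega_2$ keep their ground model meaning in forcing extensions.

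Let $\Nm$ be Namba forcing. Its conditions are the nonempty trees $T\subseteq{}^{<\omega}\omega_2$ in which every node has an extension with $\aleph_2$ immediate successors, ordered by inclusion. It preserves $\omega_1$ (see \cite{Shelah}). Let $T^{[r]}$ denote the set of nodes of $T$ comparable with $r$.

In the extension by $\Nm$, let $\mathcal S$ be the set of countable $y\subseteq Z$ for which there are $x\in\mathcal X$ and $b:\omega\to\omega_2$ with
\begin{equation}\label{eq:S}
x\cup a^x_b\subseteq y,\qquad y\cap\omega_1\subseteq x,\qquad\sup a^x_b=\omega_2.
\end{equation}
The fusion in the next proof is of the kind used by Shelah to connect the strong Chang's conjecture with semiproperness of $\Nm$ \cite[Chapter XII]{Shelah}. Here it is carried out along a trap.

\begin{claim}\label{claim:stationary}
For every stationary $S\subseteq\omega_1$ in $V$, $\Nm$ forces that $\{y\in\mathcal S:y\cap\omega_1\in S\}$ is stationary in $[Z]^\omega$.
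\end{claim}

\begin{proof}[Proof of the claim]
Let $T\in\Nm$, and let $\dot F$ name a function from $[Z]^{<\omega}$ to $Z$. Take a countable $M\prec H(\theta)$ containing $c,T,\dot F$, with $M\cap\omega_1\in S$. Let $x=M\cap Z$ and $M_s=M[a^x_s]$. These models increase along branches, and $M_s\cap\omega_1=M\cap\omega_1$ by Lemma \ref{lem:extend}. Enumerate $[M_s\cap Z]^{<\omega}$ as $\{w_{s,m}:m<\omega\}$.

By recursion on $|s|$, choose $T_s\in\Nm\cap M_s$ and $r_s\in T_s\cap M_s$ such that $T_\emptyset\subseteq T$ and:
\begin{itemize}
\item $T_s$ decides $\dot F(w_{s\restriction l,m})$ for all $l,m\leq|s|$;
\item $T_s=T_s^{[r_s]}$, and $r_s$ has $\aleph_2$ immediate successors in $T_s$;
\item $T_{s^\frown i}\subseteq T_s^{[r]}$, where $r$ is the $(\max a^x_{s^\frown i})$-th immediate successor of $r_s$ in $T_s$.
\end{itemize}
The requirements on $T_{s^\frown i}$ involve only finitely many parameters, all in $M_{s^\frown i}$, so the choice is possible by elementarity. The values decided in the first item belong to $M_s$. Since $i\mapsto\max a^x_{s^\frown i}$ is injective, the nodes $r_{s^\frown i}$ extend distinct immediate successors of $r_s$.

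Let $R$ be the tree of initial segments of the nodes $r_s$. Then $R\in\Nm$, $R\subseteq T$, and $R^{[r_s]}\subseteq T_s$. The splitting nodes of $R$ are exactly the $r_s$. So every condition below $R$ splits into $\aleph_2$ successors at nodes $r_s$ with $|s|$ arbitrarily large. Hence, for any $n<\omega$ and $\eta<\omega_2$, it has an extension contained in some $R^{[r_{s^\frown i}]}$ with $|s|\geq n$ and $i>\eta$.

It follows that a generic filter $g$ containing $R$ determines an unbounded $b:\omega\to\omega_2$ with $T_{b\restriction n}\in g$ for all $n$. Let $y=Z\cap\bigcup_nM_{b\restriction n}$. Then $y$ is closed under $\dot F^g$, and $y\cap\omega_1=M\cap\omega_1\in S$. Since $\max a^x_{s^\frown i}\geq i$, the pair $x,b$ witnesses \eqref{eq:S}.
\end{proof}

In the Namba extension we shoot a chain through $\mathcal S$, as in \cite{FJ}. Let $\mathbb Q$ consist of the $\subseteq$-increasing continuous sequences in $\mathcal S$ of countable successor length, ordered by extension. As $\mathcal S$ is cofinal in $[Z]^\omega$, each point of $Z$ is covered by a dense set of conditions.

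Let $S\in V$ be stationary in $\omega_1$. By Claim \ref{claim:stationary}, there are countable elementary submodels $N$, containing any prescribed parameters, with $N\cap Z\in\mathcal S$ and $N\cap\omega_1\in S$. A decreasing $\omega$-sequence in $\mathbb Q\cap N$ that meets all dense sets in $N$ has a lower bound, obtained by putting $N\cap Z$ on top of its union. This bound forces $N\cap\omega_1$ into every club of $\omega_1$ named in $N$. Hence $\mathbb Q$ is $\sigma$-distributive, and $\Nm*\dot{\mathbb Q}$ preserves stationary subsets of $\omega_1$. The generic sequence covers $Z$, so it has length $\omega_1$.

Let $\dot y_\xi$ name its $\xi$-th term, let $\dot x_\xi,\dot b_\xi$ name witnesses to \eqref{eq:S} for $\dot y_\xi$, and let $\dot e_\xi$ name a map of $\omega$ onto $\dot y_\xi$. Write $\dot a_{\xi,n}$ for $a^{\dot x_\xi}_{\dot b_\xi\restriction n}$. Fix in $V$ an $\omega$-enumeration of each set $x\cup a^x_s$. By Martin's Maximum there is a filter on $\Nm*\dot{\mathbb Q}$ that, for all $\xi,\xi'<\omega_1$ and $n,k<\omega$, contains conditions deciding:
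\begin{itemize}
\item the values of $\dot x_\xi$, $\dot b_\xi(n)$ and $\dot e_\xi(n)$;
\item if $\xi<\xi'$, some $m$ with $\dot e_\xi(n)=\dot e_{\xi'}(m)$;
\item if $\xi$ is a nonzero limit, some $\zeta<\xi$ and $m$ with $\dot e_\xi(n)=\dot e_\zeta(m)$;
\item some $\zeta$ and $m$ with $\dot e_\zeta(m)=\xi$;
\item some $m$ such that $\dot e_\xi(m)$ is the $k$-th element of $\dot x_\xi\cup\dot a_{\xi,n}$;
\item some $m$ with $\max\dot a_{\xi,n}<\max\dot a_{\xi',m}$.
\end{itemize}
Let $x_\xi,b_\xi,e_\xi\in V$ be the objects determined by the filter. Let $y_\xi$ be the range of $e_\xi$, and put $a_\xi=a^{x_\xi}_{b_\xi}$. Then $\langle y_\xi:\xi<\omega_1\rangle$ is a chain, $x_\xi\cup a_\xi\subseteq y_\xi$, and $y_\xi\cap\omega_1\subseteq x_\xi$. By the last item, all the sets $a_\xi$ have the same supremum $\gamma<\omega_2$.

By \eqref{eq:closure} there is $\xi$ with $\gamma\in\Gamma(y_\xi)$. For $f\in x_\xi\cap\mathcal F$ and finite $u\subseteq a_\xi$, we get
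$$f(u\cup\{\gamma\})\in y_\xi\cap\omega_1\subseteq x_\xi.$$
Also $f(u)\in x_\xi$, since $u$ is contained in a condition of $\mathbb P_{x_\xi}$. So the countable closed set $a_\xi\cup\{\gamma\}$ is $x_\xi$-small. It is therefore a lower bound for the branch $b_\xi$ of the trap for $x_\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MM}]
By Proposition \ref{prop:notrap} and Lemma \ref{lem:trap}, there is $x\in\mathcal X$ such that $\mathbb P_x$ is $\sigma$-distributive and preserves stationary subsets of $\omega_1$. The union of a generic filter is cofinal in $\omega_2^V$, so by distributivity it is uncountable. Thus $\{a\in\mathbb P_x:\otp(a)>\xi\}$ is dense for each $\xi<\omega_1$. Let $A$ be the union of a filter meeting these sets. Then $A$ has order type $\omega_1$, is closed in its supremum, and is $x$-small. As $c\in x$, we have $c''[A]^{<\omega}\subseteq x$.
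\end{proof}

\begin{remark}
Positive answers to the two questions of \cite{TZ} are also consistent, for all $\kappa$ at once. This is a variant of Silver's counterexample to Friedman's property (see \cite{Friedman}). L\'evy collapse an inaccessible $\iota$ to $\omega_1$, and let $\langle\pi_i:i<\iota\rangle$ list the infinite regular cardinals of $V$ below $\iota$. Put $c(\alpha,\beta)=i$ if $\cf^V(\alpha)=\pi_i$, and $c(\alpha,\beta)=0$ if there is no such $i$. By the $\iota$-chain condition, a closed set of order type $\omega_1$ in the extension includes a ground model club in its supremum. That club has points of every $V$-cofinality $\pi_i$, so all colors appear. Hence, relative to a supercompact cardinal, both questions are independent of ZFC for $\kappa\geq\omega_2$.
\end{remark}

\section{A consequence regarding homogeneous sets}\label{sec:consequence}

Write $\kappa\not\to[\stat(\chi)]^2_\sigma$ if some $c:[\kappa]^2\to\sigma$ maps $[A]^2$ onto $\sigma$ for every $A\subseteq\kappa$ of order type $\chi$ that is stationary in its supremum. With countably many colors, the size of the domain turns out to be irrelevant. Here $\chi$ may be weakly Mahlo.

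\begin{corollary}
Let $\chi$ be a regular uncountable cardinal, let $\kappa\geq\chi$ be a cardinal, and let $2\leq\sigma\leq\omega$. Then
$$\kappa\not\to[\stat(\chi)]^2_\sigma\quad\Longleftrightarrow\quad\chi\not\to[\stat(\chi)]^2_\sigma.$$
In particular, every coloring $[\kappa]^2\to2$ has a homogeneous set of order type $\chi$ that is stationary in its supremum if and only if $\chi$ is ineffable.
\end{corollary}

\begin{proof}
From left to right, restrict the coloring. For the converse, let $d:[\chi]^2\to\sigma$ be a witness, and let $c$ come from Theorem \ref{thm:main}. For $\alpha<\beta<\kappa$ put $c'(\alpha,\beta)=d(\cf(\alpha),\cf(\beta))$ if $\cf(\alpha)<\cf(\beta)<\chi$. Otherwise let $c'(\alpha,\beta)$ be $c(\alpha,\beta)$ if this is below $\sigma$, and $0$ if not.

Let $A$ have order type $\chi$ and be stationary in $\lambda=\sup A$. Let $\langle\lambda_\epsilon:\epsilon<\chi\rangle$ enumerate a club in $\lambda$. The set $S$ of nonzero limits $\epsilon$ with $\lambda_\epsilon\in A$ is stationary in $\chi$. Suppose that the set $S'$ of regular cardinals in $S$ is stationary. Since $\cf(\lambda_\epsilon)=\epsilon$ on $S'$, the values of $c'$ on $[A]^2$ include $d''[S']^2=\sigma$. If $S'$ is not stationary, Fodor's lemma gives a regular $\mu<\chi$ such that $A'=A\cap\cof(\mu)$ is stationary in $\lambda$. Theorem \ref{thm:main} then shows that $c'$ maps $[A']^2$ onto $\sigma$.

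The last assertion is the case $\sigma=2$, combined with Kunen's theorem that a regular uncountable $\chi$ is ineffable exactly when every coloring $[\chi]^2\to2$ has a stationary homogeneous set (see \cite{Baumgartner}).
\end{proof}

\section{Open questions}

We have shown the number of colors in Theorem \ref{thm:main} to be optimal only for $\mu=\nu=\omega$. The widest gap occurs at J\'onsson cardinals.

\begin{question}
Does Theorem \ref{thm:main} remain true with $\max\{\mu,\nu\}$ in place of $\max\{\tau(\mu),\tau(\nu)\}$?
\end{question}

We also do not know the rectangular form of the result of Section \ref{sec:consequence}.

\begin{question}
Let $\chi$ be weakly Mahlo, and suppose that some coloring $[\chi]^2\to\omega$ is onto on $A\otimes B$ for all stationary $A,B\subseteq\chi$. Does every $\kappa>\chi$ carry a coloring that does the same for all $A,B$ stationary in a common supremum of cofinality $\chi$?
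\end{question}

\begin{thebibliography}{99}

\bibitem{Baumgartner} J. E. Baumgartner, \emph{Ineffability properties of cardinals I}, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 109--130.

\bibitem{CS} S. Cox and S. Shelah, \emph{Club Chang's Conjecture}, arXiv:1809.09280.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{FJ} Q. Feng and T. Jech, \emph{Projective stationary sets and a strong reflection principle}, J. London Math. Soc. 58 (1998), 271--283.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. 127 (1988), 1--47.

\bibitem{Friedman} H. Friedman, \emph{On closed sets of ordinals}, Proc. Amer. Math. Soc. 43 (1974), 190--192.

\bibitem{GZ} S. Garti and J. Zhang, \emph{Stationary and closed rainbow subsets}, arXiv:2007.05935.

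\bibitem{JZ} H. Jakob and J. Zhang, \emph{A topological rainbow Ramsey theorem}, arXiv:2605.03828.

\bibitem{Moore} J. T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. 19 (2006), 717--736.

\bibitem{RT} A. Rinot and S. Todorcevic, \emph{Rectangular square-bracket operation for successor of regular cardinals}, Fund. Math. 220 (2013), 119--128.

\bibitem{Shelah} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Sierpinski} W. Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa 2 (1933), 285--287.

\bibitem{Tod87} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{Tod94} S. Todorcevic, \emph{Some partitions of three-dimensional combinatorial cubes}, J. Combin. Theory Ser. A 68 (1994), 410--437.

\bibitem{walks} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

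\bibitem{TZ} S. Todorcevic and J. Zhang, \emph{Strong colorings based on oscillations}, arXiv:2606.05790.

\bibitem{TZ2} S. Todorcevic and J. Zhang, \emph{Stepping up to higher dimensions}, arXiv:2611.35292.

\end{thebibliography}

\end{document}
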